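\documentclass[11pt]{article}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype,amsmath,amssymb,amsthm,enumitem,hyperref}
\hypersetup{hidelinks}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}
\newcommand{\calT}{\mathcal{T}}

\title{Longest induced paths and optimal $K_t$-free list colorings\\of graphs with no triangular wheel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A triangular wheel is formed by an induced cycle of length at least four and a further vertex adjacent to at least three of its vertices, two of them consecutive. Wang and Wu proved that a graph $G$ with no triangular wheel has $K_t$-free chromatic number and $K_t$-free choice number $\ceil{\omega(G)/(t-1)}$ for all $t\ge3$, and deduced that these graphs form a linear-Pollyanna class. We give a shorter, self-contained proof that does not decompose the graph. The first vertex of a longest induced path can be chosen to be avoidable, and then all triangles through that vertex lie in one clique. The coloring is obtained greedily.
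\end{abstract}

\section{Introduction}\label{sec:introduction}
We consider only finite simple graphs. For a set $X$ of vertices of a graph $G$, let $G[X]$ be the subgraph that it induces, and let $G-X$ be the graph left when it is deleted. The set $X$ is \emph{connected} if it is nonempty and $G[X]$ is connected. The vertices outside $X$ with a neighbor in $X$ form the set $N(X)$, and $N[X]=X\cup N(X)$. For a single vertex we write $N(v)$ and $N[v]$. We say that $v$ is \emph{complete to} $X$ if $X\subseteq N(v)$. As usual, $\chi(G)$ is the chromatic number and $\omega(G)$ the clique number.

An induced cycle on four or more vertices is a \emph{hole}. A hole $H$ and a vertex $z\notin V(H)$ with three or more neighbors on $H$ form a \emph{wheel} $(H,z)$. The wheel is \emph{triangular} if two of these neighbors are adjacent. We denote by $\calT$ the class of graphs in which no wheel is triangular. This class is \emph{hereditary}, that is, closed under vertex deletion, and it includes all wheel-free graphs.

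By a theorem of Davies~\cite{Davies23}, the chromatic number is unbounded even on graphs with neither a triangle nor a wheel. It is therefore natural to relax proper coloring. Call a vertex coloring \emph{$K_t$-free} if no clique of order $t$ is monochromatic, and let $\chi_t(G)$ be the fewest colors that such a coloring can use. Given a finite list $L(v)$ of colors at each vertex $v$, a \emph{list coloring} gives every vertex a color from its own list. Let $\chi_t^\ell(G)$ be the smallest integer $q\ge0$ such that a $K_t$-free list coloring exists whenever all lists have at least $q$ colors. Wang and Wu determined both parameters on $\calT$.

\begin{theorem}[Wang and Wu~\cite{WW26}]\label{thm:exact}
If $G\in\calT$ and $t\ge3$ is an integer, then
\[
   \chi_t(G)=\chi_t^\ell(G)=\ceil{\frac{\omega(G)}{t-1}}.
\]
\end{theorem}

A function $f$ is a \emph{binding function} for a class $\mathcal F$ if $\chi(H)\le f(\omega(H))$ whenever $H$ is an induced subgraph of a member of $\mathcal F$. A class with a binding function is \emph{$\chi$-bounded}. A hereditary class is \emph{$k$-good} if its members of clique number at most $k$ have bounded chromatic number. Chudnovsky, Cook, Davies and Oum~\cite{CCDO} call a class \emph{Pollyanna} if its intersection with each $\chi$-bounded class has a polynomial binding function, and \emph{$k$-strongly Pollyanna} if the same holds for its intersection with each $k$-good class. When the binding functions can be taken linear, the class is \emph{linear-Pollyanna} or \emph{$k$-strongly linear-Pollyanna}, respectively. The following consequence of Theorem~\ref{thm:exact} settled their question on wheel-free graphs.

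\begin{theorem}[Wang and Wu~\cite{WW26}]\label{thm:strong}
Both $\calT$ and the class of wheel-free graphs are linear-Pollyanna, and both are $k$-strongly linear-Pollyanna for all integers $k\ge2$.
\end{theorem}

Following~\cite{WW26}, we call a vertex \emph{triangle-simple} if no two distinct maximal cliques of order at least three contain it. Equivalently, some clique through the vertex contains every triangle through it. The main work in proving both theorems is to find such a vertex. Wang and Wu do this by induction, treating separately disconnected graphs, graphs with a clique cutset, and the remaining graphs. They adapt a case analysis of Diot, Radovanovi\'c, Trotignon and Vu\v{s}kovi\'c~\cite{DRTV} to show that the remaining graphs have no diamond (an induced $K_4$ minus an edge). In a diamond-free graph they take the ends of a maximal induced path.

We find the vertex directly in $G$, without this induction and without diamonds or clique cutsets. A vertex $v$ is \emph{avoidable} if, for any two nonadjacent neighbors $x,y$ of $v$, some hole contains $x$, $v$ and $y$. Our proof rests on two observations. First, the end $p_1$ of a longest induced path $p_1p_2\cdots p_m$ can be exchanged for any vertex in its component of $G-N[\{p_3,\ldots,p_m\}]$, and such a component always contains an avoidable vertex. This holds in every graph. Second, if $p_1$ is avoidable and $G\in\calT$, then $N[p_1]\cap N[p_2]$ is a clique containing every triangle through $p_1$.

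Our contribution is this combination, and its ingredients come from earlier work. The existence of avoidable vertices goes back to Ohtsuki, Cheung and Fujisawa~\cite{OCF76}; we use the terminology of~\cite{BCGMS}. Lemma~\ref{lem:piece} is a form of Berry and Bordat's generalization~\cite{BB98} of Dirac's theorem on simplicial vertices~\cite{Dirac61}. We prove it by enlarging a connected set, a technique used by Maffray, Trotignon and Vu\v{s}kovi\'c~\cite{MTV08} and by Bonamy, Defrain, Hatzel and Thiebaut~\cite{BDHT20}. Of the two wheels in Lemma~\ref{lem:end}, the first underlies Chudnovsky's theorem on neighborhoods in wheel-free graphs, as proved in~\cite{ACTV}. The second is the one used for diamond-free graphs in~\cite[Lemma~2.3]{WW26}; it also appears in the work of Aboulker, Chudnovsky, Seymour and Trotignon~\cite[proof of Theorem~2.2]{ACST}. None of these results is assumed below.

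In Section~\ref{sec:structure} we find the triangle-simple vertices. Sections~\ref{sec:lists} and~\ref{sec:pollyanna} derive Theorems~\ref{thm:exact} and~\ref{thm:strong}; these short deductions follow~\cite{WW26}. Section~\ref{sec:examples} shows by example that both requirements on the chosen vertex are needed.

\section{Triangle-simple vertices}\label{sec:structure}

\begin{theorem}\label{thm:path}
If $G\in\calT$ has an induced path on three vertices, then some longest induced path of $G$ has two triangle-simple ends.
\end{theorem}

A \emph{piece} of a graph $G$ is the vertex set of a component of $G-N[C]$, for some connected set $C$. A piece is \emph{minimal} if no proper subset of it is a piece. The first lemma holds in all graphs.

\begin{lemma}\label{lem:piece}
Every vertex of a minimal piece is avoidable.
\end{lemma}

\begin{proof}
Let $D$ be a minimal piece, arising from the connected set $C$. Note that $N(D)\subseteq N(C)$.

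If $w\in N(D)$, then any component of $G[D\setminus N[w]]$ would give a smaller piece, arising from the connected set $C\cup\{w\}$. So every vertex of $N(D)$ is complete to $D$. If now $w\in D$, then $N(D)\subseteq N[w]$, and any component of $G[D\setminus N[w]]$ would give a smaller piece, arising from $\{w\}$. So $D$ is a clique.

Consequently, two nonadjacent neighbors $x,y$ of a vertex $v\in D$ both lie in $N(D)$, and hence both have neighbors in $C$. Since $v$ has none, a shortest $x$--$y$ path with interior in $C$ forms a hole with $v$.
\end{proof}

\begin{lemma}\label{lem:end}
Let $P=p_1p_2\cdots p_m$, with $m\ge2$, be a longest induced path of a graph $G\in\calT$. If $p_1$ is avoidable, then it is triangle-simple.
\end{lemma}

\begin{proof}
Put $M=N[p_1]\cap N[p_2]$. Suppose that two vertices $x,y\in M$ are nonadjacent. They differ from $p_1$ and $p_2$, and some hole $H$ contains $x,p_1,y$. The vertex $p_2$ is adjacent to all three, so it lies outside $H$, and $(H,p_2)$ is a triangular wheel. Hence $M$ is a clique.

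It remains to show that $M$ contains every triangle $\{p_1,x,y\}$. Since neither $x$ nor $y$ extends $P$ to a longer induced path, there are least indices $i,j\ge2$ with $x\in N[p_i]$ and $y\in N[p_j]$. We may assume that $i\le j$. Suppose that $j\ge3$. Then $y\notin N[p_2]$, so neither $x$ nor $y$ equals $p_2$, and therefore neither lies on $P$. Now $yp_1p_2\cdots p_jy$ is a hole on which $x$ has the neighbors $y,p_1,p_i$, and this is a triangular wheel. Thus $i=j=2$, that is, $x,y\in M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:path}]
Take a longest induced path $p_1p_2\cdots p_m$, so that $m\ge3$. Let $D$ be the piece that arises from $\{p_3,\ldots,p_m\}$ and contains $p_1$. Then $p_2$ is complete to $D$. Indeed, otherwise the connected set $D$ contains adjacent vertices $a\in N(p_2)$ and $b\notin N(p_2)$, and $bap_2\cdots p_m$ is a longer induced path.

Thus any vertex of $D$ can replace $p_1$. Since $D$ includes a minimal piece, Lemma~\ref{lem:piece} lets us choose $p_1$ avoidable. The same argument at the other end of the resulting path lets us choose $p_m$ avoidable as well. Both ends are then triangle-simple by Lemma~\ref{lem:end}.
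\end{proof}

This recovers the structural theorem of Wang and Wu~\cite[Theorem~2.1]{WW26}.

\begin{corollary}\label{cor:two}
If $G\in\calT$ is not complete, then two of its triangle-simple vertices are nonadjacent.
\end{corollary}

\begin{proof}
If $G$ has an induced path on three vertices, take the ends given by Theorem~\ref{thm:path}. Otherwise all components of $G$ are complete, and all vertices are triangle-simple.
\end{proof}

\section{List colorings}\label{sec:lists}

We prove the upper bound in the more general form of~\cite[Theorem~3.1]{WW26}, which takes no extra work. Suppose that each color $c$ has an integer \emph{capacity} $s(c)\ge2$. Call a coloring \emph{legal} if, for each $c$, no clique has more than $s(c)$ vertices of color $c$. Write $\omega_G(v)$ for the largest order of a clique through $v$.

\begin{theorem}\label{thm:list}
Let $A$ be a possibly empty clique of a graph $G\in\calT$, and suppose that the lists satisfy
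\begin{equation}\label{eq:capacity}
   \sum_{c\in L(v)}s(c)\ge\omega_G(v)\qquad\text{for all }v\in V(G)\setminus A.
\end{equation}
Then each legal list coloring of $G[A]$ extends to a legal list coloring of $G$.
\end{theorem}

\begin{proof}
Use induction on $|V(G)\setminus A|$, the case $A=V(G)$ being trivial. Some vertex $v\notin A$ is triangle-simple: this is clear if $G$ is complete, and follows from Corollary~\ref{cor:two} otherwise. Condition~\eqref{eq:capacity} persists in $G-v$, so the coloring of $A$ extends to a legal list coloring of $G-v$.

Let $M$ be a clique containing $v$ and all triangles through $v$. Since $|M\setminus\{v\}|<\omega_G(v)$, condition~\eqref{eq:capacity} gives a color $c\in L(v)$ that occurs fewer than $s(c)$ times on $M\setminus\{v\}$. Give $v$ this color. A clique of color $c$ and order $s(c)+1\ge3$ would have to contain $v$, and so would lie in $M$. But $M$ has at most $s(c)$ vertices of color $c$. Hence the coloring is legal.
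\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Let $q=\ceil{\omega(G)/(t-1)}$. When all capacities equal $t-1$, the legal colorings are exactly the $K_t$-free colorings, and lists with at least $q$ colors satisfy~\eqref{eq:capacity}. Theorem~\ref{thm:list} with $A=\varnothing$ therefore gives $\chi_t^\ell(G)\le q$. Identical lists show that $\chi_t(G)\le\chi_t^\ell(G)$. Finally, a $K_t$-free coloring splits a maximum clique into color classes of size at most $t-1$, so $\chi_t(G)\ge q$.
\end{proof}

\section{Pollyanna classes}\label{sec:pollyanna}

As in~\cite{CCDO,WW26}, we pass from $K_t$-free colorings to proper colorings by giving each color class its own palette.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $k\ge2$, and let $\mathcal F$ be a class with the following property: for some constant $b$, every induced subgraph of a member of $\mathcal F$ with clique number at most $k$ has chromatic number at most $b$. Every $k$-good class has this property. So does every class with a binding function $f$, with $b=\max\{f(0),\ldots,f(k)\}$.

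Consider an induced subgraph $H$ of a graph in $\calT\cap\mathcal F$. Since $H\in\calT$, Theorem~\ref{thm:exact} gives it a $K_{k+1}$-free coloring with $\ceil{\omega(H)/k}$ colors. Each color class can be properly colored from a separate palette of at most $b$ colors, and hence
\[
   \chi(H)\le b\ceil{\frac{\omega(H)}{k}}\le b\,\omega(H).
\]
So $\calT\cap\mathcal F$ has a linear binding function. The same function serves for the wheel-free members of $\mathcal F$, since they belong to $\calT$.
\end{proof}

\section{Examples}\label{sec:examples}

Lemma~\ref{lem:end} asks that a vertex be both avoidable and an end of a longest induced path. Neither condition suffices alone.
\begin{itemize}[leftmargin=2em]
\item Take a path $xvy$ and an isolated vertex $w$, and add a vertex $u$ adjacent to all four. This graph has no hole, and $vuw$ is a longest induced path. Its end $v$ lies in the two maximal cliques $\{u,v,x\}$ and $\{u,v,y\}$. The proof of Theorem~\ref{thm:path} replaces $v$ by $x$ or $y$.
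\item Take two triangles $vx_1x_2$ and $vx_3x_4$ and a disjoint clique $\{y_1,y_2,y_3,y_4\}$, and add the four edges $x_iy_i$. The holes are $x_1x_2y_2y_1x_1$, $x_3x_4y_4y_3x_3$, and $vx_iy_iy_jx_jv$ for $i\le2<j$. No vertex has three neighbors on any of them, so the graph is wheel-free. The vertex $v$ is avoidable but not triangle-simple.
\end{itemize}

\end{document}
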